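\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Discrete Besov spaces on finitely generated groups]{Discrete Besov spaces via semigroups on finitely generated groups and a characterization of finite-by-nilpotent groups}
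\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadias, De Le\'on-Contreras and Mahillo described the Besov spaces of $\ZZ$ by means of the heat and Poisson semigroups of the discrete Laplacian. We determine the finitely generated groups on which this description is valid. It holds on every finite-by-nilpotent group, in particular on $\ZZ^d$ and on the discrete Heisenberg groups, for all $\alpha>0$ and $1\le p,q\le\infty$, with equivalent seminorms and under a weaker size condition. Conversely, without any assumption on volume growth, the description of the H\"older spaces alone, or a single Schauder estimate, forces the group to be finite-by-nilpotent. On the other groups of polynomial growth, the difference and heat seminorms are equivalent exactly when $\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

The Besov regularity of a function on $\RR^n$ can be read from the time derivatives of its heat or Poisson extension, as Taibleson showed in \cite{Tai}. Descriptions of this kind reduce regularity problems for fractional operators to integral inequalities in one variable. They have been carried over to stratified Lie groups \cite{Fol,Saka} and, for inhomogeneous spaces, to general Lie groups \cite{BPV}.

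The discrete theory is more recent. Schauder estimates for the fractional discrete Laplacian were obtained in \cite{CRSTV}, and the H\"older and Zygmund classes of $\ZZ$ were described through semigroups in \cite{AD}. Abadias, De Le\'on-Contreras and Mahillo \cite[Theorem 1.1]{ADM} extended this description to the Besov spaces with $\alpha>0$ and $1\le p,q\le\infty$. Afterwards, Bui and Duong \cite{BD} identified the Besov and Triebel--Lizorkin spaces given by the functional calculus of the discrete Laplacian with the classical sequence spaces, allowing exponents below one. These results concern the group $\ZZ$, where differences commute with the Laplacian and the heat kernel is given by Bessel functions.

In this paper we find all the finitely generated groups to which the theorem of \cite{ADM} extends. We begin by setting up the spaces.

Let $G$ be an infinite group with identity $e$ and a finite generating set $S=S^{-1}$, $e\notin S$. We write $|x|$ for the word length, $B_r=\{x:|x|\le r\}$ and $V(r)=\#B_r$. For $f:G\to\RR$ and $g\in G$, put
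\[
\tau_gf(x)=f(xg),\qquad \delta_g=\tau_g-I,\qquad
\Delta=\sum_{s\in S}\delta_s=-\frac12\sum_{s\in S}\delta_{s^{-1}}\delta_s .
\]
Let $\cD^l$ be the set of the operators $\delta_{s_1}\cdots\delta_{s_l}$ with $s_i\in S$, and $\cD^0=\{I\}$. Let $\|\cdot\|_{q,\mu}$ be the $\ell^q$ norm on $G\setminus\{e\}$ for the measure $\mu(g)=1/V(|g|)$.

Given $\alpha>0$, we always write $\alpha=l+\beta$ with $l\in\NN_0$ and $0<\beta\le1$. For $1\le p,q\le\infty$ we define, taking the outer norm in the variable $g$,
\begin{align*}
[f]_{\alpha,p,q}&=\max_{X\in\cD^l}\big\|\,|g|^{-\beta}\|\delta_gXf\|_p\big\|_{q,\mu},&&\alpha\notin\NN,\\
[f]_{\alpha,p,q}&=\max_{X\in\cD^l}\big\|\,|g|^{-1}\|\delta_{g^{-1}}\delta_gXf\|_p\big\|_{q,\mu},&&\alpha\in\NN.
\end{align*}
Here $\delta_{g^{-1}}\delta_gu(x)=2u(x)-u(xg)-u(xg^{-1})$. The size of a function will be measured by the classes
\[
\cG_m=\{f: M_f(r)=o(r^m)\text{ as }r\to\infty\},\qquad M_f(r)=\frac1{V(r)}\sum_{x\in B_r}|f(x)|.
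\]
The \emph{Besov spaces} ($\alpha\notin\NN$) and the \emph{Zygmund classes} ($\alpha\in\NN$) of $G$ are
\[
C^{\alpha,p,q}(G)=\{f:[f]_{\alpha,p,q}<\infty\},\qquad
Z^{\alpha,p,q}(G)=\{f\in\cG_{\alpha+1}:[f]_{\alpha,p,q}<\infty\}.
\]

Functions in $\cG_m$ grow at most exponentially, so $e^{t\Delta}f=\sum_nt^n\Delta^nf/n!$ converges pointwise for them. The Poisson semigroup is
\[
e^{-y\sqrt{-\Delta}}f=\int_0^\infty\eta_y(t)e^{t\Delta}f\,dt,\qquad
\eta_y(t)=\frac{y\,e^{-y^2/4t}}{2\sqrt\pi\,t^{3/2}}.
\]
It acts on bounded functions. If $G$ has polynomial growth of degree $D$, it also acts on
\[
\cL=\Big\{f:\sum_{x\in G}|f(x)|(1+|x|)^{-D-1}<\infty\Big\},
\]
and $\cL\subset\cG_1$ by dominated convergence. Let $L^q_*=L^q((0,\infty),dt/t)$, and let $\|F\|_{p,q}$ be the $L^q_*$ norm of $t\mapsto\|F(t)\|_p$. For integers $k>\alpha/2$ and $n>\alpha$ we set
\[
H^k_{\alpha,p,q}(f)=\big\|t^{k-\alpha/2}\partial_t^ke^{t\Delta}f\big\|_{p,q},\qquad
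P^n_{\alpha,p,q}(f)=\big\|y^{n-\alpha}\partial_y^ne^{-y\sqrt{-\Delta}}f\big\|_{p,q}.
\]
With $[\alpha]$ the integer part of $\alpha$, the \emph{heat} and \emph{Poisson Besov spaces} are
\[
\Lambda_H^{\alpha,p,q}=\{f\in\cG_{[\alpha]+1}:H^{[\alpha/2]+1}_{\alpha,p,q}(f)<\infty\},\qquad
\Lambda_P^{\alpha,p,q}=\{f\in\cL:P^{[\alpha]+1}_{\alpha,p,q}(f)<\infty\}.
\]

A group is \emph{finite-by-nilpotent} if its quotient by some finite normal subgroup is nilpotent. Our first theorem establishes the semigroup description on these groups.

\begin{theorem}\label{thm:main}
Let $\alpha>0$ and $1\le p,q\le\infty$. Suppose that $G$ is finite-by-nilpotent, or that $G$ has polynomial growth and $\alpha<1$.
\begin{enumerate}[(A)]
\item For every integer $k>\alpha/2$,
\[
[f]_{\alpha,p,q}\approx H^k_{\alpha,p,q}(f),\qquad f\in\cG_{[\alpha]+1}.
\]
Moreover, $\Lambda_H^{\alpha,p,q}=C^{\alpha,p,q}(G)$ if $\alpha\notin\NN$, and $\Lambda_H^{\alpha,p,q}=Z^{\alpha,p,q}(G)$ if $\alpha\in\NN$.
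\item For every integer $n>\alpha$,
\[
[f]_{\alpha,p,q}\approx P^n_{\alpha,p,q}(f),\qquad f\in\cL.
\]
In particular, $\Lambda_P^{\alpha,p,q}=\Lambda_H^{\alpha,p,q}\cap\cL$.
\end{enumerate}
\end{theorem}

The case $G=\ZZ$, $S=\{\pm1\}$ contains \cite[Theorem 1.1]{ADM}. There, $f\in\cG_{[\alpha]+1}$ is replaced by the stronger condition
\begin{equation}\label{eq:size}
\big\|\,|\cdot|^{-\alpha}f\big\|_{q,\mu}<\infty .
\end{equation}
Our condition cannot be relaxed to $M_f(r)=O(r^{[\alpha]+1})$; see Remark \ref{rem:Z}.

The second theorem shows that the class of groups cannot be enlarged. It makes no assumption on the growth of $G$.

\begin{theorem}\label{thm:converse}
For an infinite finitely generated group $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is finite-by-nilpotent.
\item $C^{\alpha,\infty,\infty}(G)=\Lambda_H^{\alpha,\infty,\infty}$ as sets, for $\alpha=1/2$ and for $\alpha=5/2$.
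\item There are a non-integer $\alpha>2$ and $C>0$ such that $[f]_{\alpha,\infty,\infty}\le CP^{[\alpha]+1}_{\alpha,\infty,\infty}(f)$ for all $f\in c_0(G)$.
\item There are $\theta\in(0,1)$ and $C>0$ such that the Schauder estimate $[f]_{2+\theta,\infty,\infty}\le C[\Delta f]_{\theta,\infty,\infty}$ holds for all $f\in c_0(G)$.
\end{enumerate}
\end{theorem}

On the remaining groups of polynomial growth, such as the infinite dihedral group, the restriction $\alpha<1$ in Theorem \ref{thm:main}(A) is sharp for all $p$ and $q$.

\begin{theorem}\label{thm:threshold}
Suppose that $G$ has polynomial growth and is not finite-by-nilpotent. Then there is a function $u$ with $\Delta u=0$ and $|u(x)|\le C|x|$ such that, for all $\alpha\ge1$ and $1\le p,q\le\infty$,
\[
u\in\Lambda_H^{\alpha,p,q},\qquad H^k_{\alpha,p,q}(u)=0,\qquad [u]_{\alpha,p,q}>0 .
\]
If $p<\infty$, then $[u]_{\alpha,p,q}=\infty$.
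\end{theorem}

The closest result to Theorem \ref{thm:converse} that we know is due to ter Elst, Robinson and Sikora \cite{ERS}. Among connected Lie groups of polynomial growth, they showed that the second order Riesz transforms are bounded on $L^2$ only for local direct products of a compact and a nilpotent group. Higher order differences and Riesz transforms on discrete groups of polynomial growth were studied by Alexopoulos \cite{Ale} and Dungey \cite{Dun}. In those works polynomial growth is a hypothesis, whereas in Theorem \ref{thm:converse} it has to be proved. We obtain it by showing that smoothness of order larger than two bounds the Fisher information of certain resolvent kernels, and hence the growth of their entropy. We do not know whether (c) with $1<\alpha<2$ implies (a).

Theorem \ref{thm:main} also yields two-sided regularity estimates for fractional powers.

\begin{theorem}\label{thm:frac}
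Let $G$ be finite-by-nilpotent, $\alpha>0$, $0<\sigma\le1$ and $1\le p,q\le\infty$. Then $[(-\Delta)^\sigma f]_{\alpha,p,q}\approx[f]_{\alpha+2\sigma,p,q}$ for every bounded $f$.
\end{theorem}

Section \ref{sec:kernels} contains the estimates for kernels and semigroups. Theorem \ref{thm:main} is proved in Section \ref{sec:char}, Theorems \ref{thm:threshold} and \ref{thm:converse} in Section \ref{sec:converse}, and Theorem \ref{thm:frac} in Section \ref{sec:app}. Two inequalities of Hardy type are left to Section \ref{sec:appendix}.

Constants $C,c>0$ may depend on $G$, $S$ and the fixed exponents, and may vary from line to line. We write $a\approx b$ when $ca\le b\le Ca$, the value $\infty$ being allowed.

\section{Heat and Poisson semigroups on groups}\label{sec:kernels}

\subsection{Some known results}

If $A=\sum_{z\in G}a(z)\tau_z$, we call $a$ the kernel of $A$ and put
\[
\|A\|=\sum_z|a(z)|,\qquad \|A\|_{N,R}=\sum_z|a(z)|\Big(1+\frac{|z|}R\Big)^N,\quad N\ge0,\ R\ge1 .
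\]
The number $\|A\|$ is the operator norm of $A$ on $c_0(G)$. It equals $\|A\one_e\|_1$ and dominates the operator norm on every $\ell^p(G)$. All these norms are submultiplicative, because
\begin{equation}\label{eq:peetre}
1+|xz|/R\le(1+|x|/R)(1+|z|/R).
\end{equation}
The operators for which they are all finite form an algebra that acts on functions of polynomial growth. The transpose of $A$ has kernel $a(z^{-1})$.

Let $\nu=\frac12\one_e+\frac1{2|S|}\one_S$. The kernel of $e^{t\Delta}$ is the symmetric probability density
\begin{equation}\label{eq:poissonization}
h_t=e^{-2|S|t}\sum_{n\ge0}\frac{(2|S|t)^n}{n!}\nu^{*n},
\end{equation}
and therefore $\sum_z|z|h_t(z)\le2|S|t$. We shall use the following three facts.

\begin{enumerate}[(F1)]
\item (Gromov \cite{Gro}, Bass \cite{Bass}, Guivarc'h \cite{Gui}.) If $V(r)$ is bounded by a polynomial, then $G$ has a torsion-free nilpotent normal subgroup of finite index, and $V(r)\approx r^D$, $r\ge1$, for some $D\in\NN$. Finitely generated finite-by-nilpotent groups have polynomial growth.

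\item (Hebisch and Saloff-Coste \cite[Theorem 5.1]{HS}.) If $V(r)\approx r^D$, then for $n\ge1$, $z\in G$ and $s\in S$,
\[
\nu^{*n}(z)+\sqrt n\,|\nu^{*n}(zs)-\nu^{*n}(z)|\le Cn^{-D/2}e^{-c|z|^2/n}.
\]

\item (Mal'cev, see \cite[Chapter II]{Rag}; Guivarc'h \cite{Gui}, see \cite[Section 2]{Bre}.) A finitely generated torsion-free nilpotent group $\Gamma$ is a cocompact lattice in a simply connected nilpotent Lie group, to which its automorphisms extend. The Lie algebra $\fn$ of this group is spanned by $\log\Gamma$. Let $\fn=\fn_1\supset\dots\supset\fn_{b+1}=0$ be the lower central series. Choose a complement of $\fn_{i+1}$ in each $\fn_i$, and let $\xi_i$ be the corresponding components of $\xi\in\fn$. Then
\[
1+|x|\approx1+\max_{1\le i\le b}\|(\log x)_i\|^{1/i},\qquad x\in\Gamma .
\]
\end{enumerate}

When $V(r)\approx r^D$, summing over dyadic annuli gives
\begin{equation}\label{eq:sum}
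\sum_z(1+|z|/R)^{-N}\le CR^D,\qquad R\ge1,\ N>D .
\end{equation}

\subsection{Moduli of smoothness}

In this subsection $G$ is arbitrary. If $g=s_1\cdots s_d$ with $d=|g|$, then
\begin{equation}\label{eq:alg}
\delta_g=\sum_{i=1}^d\tau_{s_1\cdots s_{i-1}}\delta_{s_i},\qquad
\delta_g\tau_z=\tau_z\delta_{z^{-1}gz},\qquad
\delta_g=\tfrac12\delta_{g^2}-\tfrac12\delta_g^2 .
\end{equation}
Let $F$ be a function, measured by $\|\cdot\|_p$, or an operator, measured by $\|\cdot\|$. We define
\[
\Omega_n(F,r)=\max_{g_1,\dots,g_n\in B_r}\|\delta_{g_1}\cdots\delta_{g_n}F\|,\qquad \Omega_0(F,r)=\|F\| .
\]
Then $\Omega_{n+1}\le2\Omega_n$. For $n\ge1$, the function $\Omega_n(F,\cdot)$ is nondecreasing and vanishes on $(0,1)$. Part (ii) below adapts the classical proof of Marchaud's inequality \cite[Chapter 2]{DL}.

\begin{lemma}\label{lem:moduli}
\begin{enumerate}[(i)]
\item If $0\le j\le n$, then $\Omega_n(F,r)\le Cr^j\max_{X\in\cD^j}\Omega_{n-j}(XF,3^jr)$.
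\item Let $M\in\NN$, $\gamma\in(0,M)\setminus\NN$ and $L\ge1$. Suppose that $\Omega_n(F,L)\le K$ for $1\le n\le M$, and that $\Omega_M(F,r)\le K(r/L)^\gamma$ for $1\le r\le L$. Then
\[
\Omega_n(F,r)\le C_{M,\gamma}K(r/L)^{\min\{n,\gamma\}},\qquad 1\le n\le M,\ 1\le r\le L .
\]
This part remains true if the moduli are defined with the norm $\|\cdot\|_{N,R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expand $\delta_{g_n}$ by the first identity in \eqref{eq:alg}, and move the translations to the left by the second one. This gives $\Omega_n(F,r)\le r\max_{s\in S}\Omega_{n-1}(\delta_sF,3r)$, which we iterate.

(ii) Applying the third identity to one factor after another, we get
\[
\delta_{g_1}\cdots\delta_{g_n}=2^{-n}\delta_{g_1^2}\cdots\delta_{g_n^2}
-\sum_{i=1}^n2^{-i}\delta_{g_1^2}\cdots\delta_{g_{i-1}^2}\,\delta_{g_i}^2\,\delta_{g_{i+1}}\cdots\delta_{g_n}.
\]
Hence $\Omega_n(F,r)\le2^{-n}\Omega_n(F,2r)+\Omega_{n+1}(F,2r)$ for any norm. If $J$ is the largest integer with $2^Jr\le L$, it follows that
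\[
\Omega_n(F,r)\le2^{-Jn}K+\sum_{i=0}^{J-1}2^{-in}\Omega_{n+1}(F,2^{i+1}r).
\]
We argue by descending induction on $n$. If the claim holds for $n+1$, put $a=\min\{n+1,\gamma\}$. Since $a\ne n$, the last sum is at most $CK(r/L)^a\sum_{i<J}2^{i(a-n)}\le CK(r/L)^{\min\{n,\gamma\}}$.
\end{proof}

\subsection{The heat kernel}

Nilpotency enters the proof of Theorem \ref{thm:main} only through the next inequality.

\begin{lemma}\label{lem:conj}
If $G$ is finite-by-nilpotent, there is $\varepsilon\in(0,1]$ such that
\[
|z^{-1}gz|\le C\rho\,(r/\rho)^\varepsilon,\qquad 1\le r\le\rho,\quad g\in B_r,\quad z\in B_\rho .
\]
\end{lemma}

\begin{proof}
Passing to the quotient by a finite normal subgroup changes word lengths by a bounded amount, and $\rho(r/\rho)^\varepsilon\ge1$. The torsion subgroup of a finitely generated nilpotent group is finite, so we may assume that $G=\Gamma$ is as in (F3). We have
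\[
\log(z^{-1}gz)=\sum_{n<b}\frac1{n!}(-\operatorname{ad}\log z)^n\log g .
\]
Split $\log z$ and $\log g$ into components. A bracket of $(\log g)_{i_0}$ with $(\log z)_{i_1},\dots,(\log z)_{i_n}$ belongs to $\fn_w$, where $w=i_0+\dots+i_n$, and its norm is at most $Cr^{i_0}\rho^{w-i_0}\le Cr\rho^{w-1}$. It contributes to the $i$-th component only if $w\le i$. Thus $\|(\log(z^{-1}gz))_i\|^{1/i}\le C\rho(r/\rho)^{1/i}$, and we take $\varepsilon=1/b$.
\end{proof}

Let $V(r)\approx r^D$ and $R_t=\sqrt{1+t}$. We say that a family of operators $(A_t)_{t>0}$ has \emph{order} $a$ if, for every $N$, the kernel of $A_t$ is bounded in absolute value by
\[
C_NR_t^{-D-a}(1+|z|/R_t)^{-N}.
\]
The order is preserved by transposition and by replacing $t$ with $ct$. By \eqref{eq:sum}, a family of order $a$ satisfies
\begin{equation}\label{eq:weighted}
\|A_t\|_{N,R_t}\le C_NR_t^{-a}\qquad\text{for every }N .
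\end{equation}
By \eqref{eq:peetre}, the product of a family satisfying \eqref{eq:weighted} and a family of order $a'$ has order $a+a'$.

For nilpotent groups, higher order estimates of the following type go back to \cite{Ale}. We derive them directly from (F2).

\begin{lemma}\label{lem:kernel}
Let $G$ have polynomial growth, and let $X\in\cD^i$, $Y\in\cD^j$, $k\in\NN_0$. If $i,j\le1$, or if $G$ is finite-by-nilpotent, then $X\Delta^ke^{t\Delta}Y$ has order $i+j+2k$.
\end{lemma}

\begin{proof}
For every real $a$, the average of $(1+n)^a$ with the Poisson weights of \eqref{eq:poissonization} is at most $C_a(1+t)^a$. Indeed, for integer $a$ one compares $(1+n)^a$ with factorial moments, and the general case follows from Jensen's inequality. By (F2), $|z|^N\nu^{*n}(z)\le C_N(1+n)^{(N-D)/2}$ for all $N,n\ge0$, and the differences satisfy the same bound with $D+1$ in place of $D$. Hence $e^{t\Delta}$ has order $0$, while $e^{t\Delta}\delta_s$ and, by transposition, $\delta_se^{t\Delta}$ have order $1$. Consequently
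\[
\Delta e^{t\Delta}=-\frac12\sum_{s\in S}(e^{t\Delta/2}\delta_{s^{-1}})(\delta_se^{t\Delta/2})
\]
has order $2$. With $t'=t/(k+2)$ we have $X\Delta^ke^{t\Delta}Y=(Xe^{t'\Delta})(\Delta e^{t'\Delta})^k(e^{t'\Delta}Y)$. It only remains to prove that $Xe^{t\Delta}$ has order $i$ when $G$ is finite-by-nilpotent and $i\ge2$.

Let $R=R_t$, $1\le r\le R$ and $g\in B_r$. Fix $M\in\NN$ with $M\varepsilon>i+\frac12$. If $A$ has kernel $a$, then
\[
\delta_gAe^{t\Delta/M}=\sum_za(z)\,\tau_z\,\delta_{z^{-1}gz}\,e^{t\Delta/M}.
\]
By \eqref{eq:alg} and the first order estimate, $\|\delta_xe^{t\Delta/M}\|_{N,R}\le C(|x|/R)(1+|x|/R)^N$ for all $x\in G$. Lemma \ref{lem:conj} with $\rho=R+|z|$ gives $|z^{-1}gz|/R\le C(r/R)^\varepsilon(1+|z|/R)$. Therefore
\[
\|\delta_gAe^{t\Delta/M}\|_{N,R}\le C(r/R)^\varepsilon\|A\|_{2N+1,R}.
\]
Using this $M$ times, starting from $A=I$, we obtain
\[
\|\delta_{g_1}\cdots\delta_{g_M}e^{t\Delta}\|_{N,R}\le C(r/R)^{i+1/2},\qquad g_1,\dots,g_M\in B_r .
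\]
Also, $\|\delta_g\|_{N,R}\le1+2^N$ for $g\in B_R$. So Lemma \ref{lem:moduli}(ii) applies with $L=R$ and $\gamma=i+\frac12$. For $n=i$ and $r=1$ it gives $\|Xe^{t\Delta}\|_{N,R}\le C_NR^{-i}$. Thus $Xe^{t\Delta}=(Xe^{t\Delta/2})e^{t\Delta/2}$ has order $i$.
\end{proof}

\subsection{Heat and Poisson semigroups}

Let $\varphi$ be smooth on $(0,\infty)$, with all its derivatives bounded near $0$, and suppose that $t^i\varphi^{(i)}(t)\to0$ as $t\to\infty$ for $0\le i<k$. Taylor's formula at a point $T\to\infty$ gives
\begin{equation}\label{eq:taylor}
|\varphi(0^+)|\le\frac1{(k-1)!}\int_0^\infty t^k|\varphi^{(k)}(t)|\frac{dt}t .
\end{equation}

\begin{lemma}\label{lem:repr}
Let $m,k\in\NN$. Suppose that $G$ is finite-by-nilpotent, or that $G$ has polynomial growth and $m=1$. Let $f\in\cG_m$, $0\le j<m$, $Y\in\cD^j$ and $u=Yf$. If $A=\delta_{g_1}\cdots\delta_{g_{m-j}}$, then
\[
\|Au\|_p\le C_k\int_0^\infty\|Ae^{t\Delta}\|\;t^k\|\Delta^ke^{t\Delta}u\|_p\frac{dt}t .
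\]
\end{lemma}

\begin{proof}
Let $X\in\cD^{m-j}$, $i\in\NN_0$, $N>D+m$ and $R=R_t\ge|x|$. By Lemma \ref{lem:kernel},
\[
t^i|X\Delta^ie^{t\Delta}Yf(x)|\le\frac C{R^{D+m}}\sum_z\frac{|f(xz)|}{(1+|z|/R)^N}
\le C\sum_{n\ge1}2^{n(D+m-N)}\frac{M_f(2^nR)}{(2^nR)^m},
\]
which tends to $0$ as $t\to\infty$. By \eqref{eq:alg}, $A$ is a finite sum of operators $\tau_zX$ with $X\in\cD^{m-j}$. Hence \eqref{eq:taylor} applies to $\varphi(t)=Ae^{2t\Delta}u(x)$. Since $\varphi^{(k)}(t)=2^k(Ae^{t\Delta})(\Delta^ke^{t\Delta}u)(x)$, Minkowski's inequality finishes the proof.
\end{proof}

We have $\eta_y(t)=t^{-1}\psi(y/\sqrt t)$ with $\psi(v)=ve^{-v^2/4}/(2\sqrt\pi)$, so that $\partial_y^n\eta_y(t)=t^{-1-n/2}\psi^{(n)}(y/\sqrt t)$. Put $Q_y^{(n)}=\int_0^\infty\partial_y^n\eta_y(t)e^{t\Delta}dt$ and $Q_y=Q_y^{(0)}$. On any group,
\begin{equation}\label{eq:Q}
\|Q_y^{(n)}\|\le C_ny^{-n},\qquad Q^{(n+n')}_{y+y'}=Q_y^{(n)}Q_{y'}^{(n')},\qquad Q_y^{(n+2)}=-\Delta Q_y^{(n)} .
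\end{equation}
The estimate follows from a change of variables, and the identities from the spectral theorem in $\ell^2(G)$.

\begin{lemma}\label{lem:poisson}
Suppose that $f$ is bounded, or that $G$ has polynomial growth and $f\in\cL$.
\begin{enumerate}[(i)]
\item For each $x$, the function $y\mapsto Q_yf(x)$ is smooth and tends to $f(x)$ as $y\to0$. Its derivatives are $Q_y^{(n)}f(x)$, and they are bounded near $y=0$. For $n\ge1$, $y^{n-1}Q_y^{(n)}f(x)\to0$ as $y\to\infty$.
\item $P^n_{\alpha,p,q}(f)\approx P^{n+1}_{\alpha,p,q}(f)$ for every integer $n>\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the second case let $w(z)=(1+|z|)^{-D-1}$. Since $e^{t\Delta}$ has order $0$, we have $\int_0^\infty(1+t)^{-3/2}h_t\,dt\le Cw$. Thus in both cases
\begin{equation}\label{eq:dom}
\int_0^\infty(1+t)^{-3/2}e^{t\Delta}|f|(x)\,dt<\infty .
\end{equation}
Locally uniformly in $y>0$ we have $|\partial_y^n\eta_y(t)|\le C(1+t)^{-3/2}$. So we may differentiate under the integral sign, and in the second case the kernel of $Q_y^{(n)}$ is $O(w)$. As $w*w\le Cw$, the operators with kernel $O(w)$ form an algebra acting on $\cL$. Identities such as \eqref{eq:Q} can therefore be applied to $f$.

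The probability densities $\eta_y$ concentrate at $0$ as $y\to0$, and $\eta_y(t)\le yt^{-3/2}$. With \eqref{eq:dom}, this gives $Q_yf(x)\to f(x)$. Then the even derivatives $(-\Delta)^kQ_yf(x)$ are bounded near $0$, and so are the odd ones, which are primitives of them. For $n\ge1$ we have $y^{n-1}|\partial_y^n\eta_y(t)|\le Ct^{-3/2}e^{-y^2/8t}$, and the limit at infinity follows from \eqref{eq:dom} by dominated convergence.

For (ii), the identity $Q_{2y}^{(n+1)}f=Q_y^{(1)}Q_y^{(n)}f$ gives $P^{n+1}_{\alpha,p,q}(f)\le CP^n_{\alpha,p,q}(f)$. By (i),
\[
y^{n-\alpha}\|Q_y^{(n)}f\|_p\le\int_y^\infty(y/v)^{n-\alpha}\,v^{n+1-\alpha}\|Q_v^{(n+1)}f\|_p\frac{dv}v,
\]
and Lemma \ref{lem:young} gives the reverse inequality.
\end{proof}

\section{Characterization of the Besov spaces via semigroups}\label{sec:char}

In this section $G$ has polynomial growth, $m=[\alpha]+1$, and we omit $p$ and $q$ from the seminorms. As in \cite{Tai,ADM}, kernel estimates are turned into estimates of seminorms by Hardy type inequalities. The reduction of the order used in \cite{ADM} requires $\delta_s$ to commute with $\Delta$. In its place we use the auxiliary seminorm
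\[
\cN_\alpha(f)=\max_{X\in\cD^l}\big\|r^{-\beta}\,\Omega_{m-l}(Xf,r)\big\|_{L^q_*}.
\]
Note that $m-l=[\beta]+1$. From the definitions and Lemma \ref{lem:hardy}(ii),
\begin{equation}\label{eq:lift}
\cN_\alpha(f)=\max_{Y\in\cD^l}\cN_\beta(Yf),\qquad [f]_\alpha=\max_{Y\in\cD^l}[Yf]_\beta,\qquad [f]_\alpha\le C\cN_\alpha(f).
\end{equation}

\subsection{The heat semigroup}

\begin{lemma}\label{lem:size}
Condition \eqref{eq:size} implies that $f\in\cG_m$. If $\alpha\notin\NN$, every $f\in C^{\alpha,p,q}(G)$ satisfies \eqref{eq:size}.
\end{lemma}

\begin{proof}
Since $\mu\ge1/V(r)$ on $B_r\setminus\{e\}$, condition \eqref{eq:size} and H\"older's inequality give $M_f(r)=O(r^\alpha)$.

Let now $f\in C^{\alpha,p,q}(G)$. Averaging $\delta_g=\tau_z\delta_{z^{-1}g}+\delta_z$ over $z\in B_r$, we get
\[
\Omega_1(Xf,r)\le\frac2{V(r)}\sum_{z\in B_{2r}}\|\delta_zXf\|_p .
\]
So $\cN_\alpha(f)<\infty$ by Lemma \ref{lem:hardy}(i). We have $\max_{B_r}|Xf|\le|Xf(e)|+\Omega_1(Xf,r)$, and every function $v$ satisfies $\max_{B_r}|v|\le|v(e)|+r\max_{s\in S}\max_{B_r}|\delta_sv|$. Using the latter $l$ times,
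\[
|f(x)|\le C_f|x|^l\Big(1+\max_{X\in\cD^l}\Omega_1(Xf,|x|)\Big),\qquad x\ne e .
\]
Lemma \ref{lem:hardy}(ii) now gives \eqref{eq:size}.
\end{proof}

\begin{proposition}\label{prop:diff-heat}
Let $f$ have polynomial growth. Then $H^k_\alpha(f)\le C\cN_\alpha(f)$ for $k>\alpha/2$, and $H^1_\beta(f)\le C[f]_\beta$ for $0<\beta\le1$.
\end{proposition}

\begin{proof}
The kernel $b_t$ of $\Delta e^{t\Delta/k}$ is symmetric and has sum zero. Therefore
\begin{equation}\label{eq:power}
\Delta^ke^{t\Delta}=\Big(-\frac12\sum_zb_t(z)\,\delta_{z^{-1}}\delta_z\Big)^k .
\end{equation}
Since $2k\ge m$, we have $\|\delta_{z_1^{-1}}\delta_{z_1}\cdots\delta_{z_k^{-1}}\delta_{z_k}f\|_p\le C\sum_i\zeta(z_i)$, where $\zeta(z)=\Omega_m(f,|z|)$. The family $\Delta e^{t\Delta/k}$ has order $2$, so
\[
t^{k-\alpha/2}\|\Delta^ke^{t\Delta}f\|_p\le C\Big(\frac t{1+t}\Big)^{k-\alpha/2}R_t^{-D-\alpha}\sum_{z\ne e}\frac{\zeta(z)}{(1+|z|/R_t)^N}.
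\]
We apply Lemma \ref{lem:hardy}(i), using its uniform bound for $t\le1$ and its integral bound for $t\ge1$. This yields $H^k_\alpha(f)\le C\||\cdot|^{-\alpha}\zeta\|_{q,\mu}$. By Lemmata \ref{lem:hardy}(ii) and \ref{lem:moduli}(i), the right-hand side is at most $C\|r^{-\alpha}\Omega_m(f,r)\|_{L^q_*}\le C\cN_\alpha(f)$.

For the second inequality we use \eqref{eq:power} with $k=1$, and repeat the argument with $\alpha=\beta$ and $\zeta(z)=\|\delta_{z^{-1}}\delta_zf\|_p\le2\|\delta_zf\|_p$. In this case $\||\cdot|^{-\beta}\zeta\|_{q,\mu}\le2[f]_\beta$.
\end{proof}

\begin{proposition}\label{prop:heat-diff}
Let $G$ and $\alpha$ be as in Theorem \ref{thm:main}, and let $f\in\cG_m$. Then $\cN_\alpha(f)\le CH^k_\alpha(f)$ for $k>\alpha/2$, and $\cN_\beta(Yf)\le CH^1_\beta(Yf)$ for $Y\in\cD^l$.
\end{proposition}

\begin{proof}
Put $a=m-l$, so that $a>\beta$. Let $A=\delta_{g_1}\cdots\delta_{g_a}X$ with $g_i\in B_r$ and $X\in\cD^l$. By Lemmata \ref{lem:moduli}(i) and \ref{lem:kernel},
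\[
\|Ae^{t\Delta}\|\le Ct^{-l/2}\min\{1,(r/\sqrt t)^a\}.
\]
Lemma \ref{lem:repr} with $j=0$ gives
\[
r^{-\beta}\Omega_a(Xf,r)\le C\int_0^\infty\min\Big\{\Big(\frac{\sqrt t}r\Big)^\beta,\Big(\frac r{\sqrt t}\Big)^{a-\beta}\Big\}\,t^{k-\alpha/2}\|\Delta^ke^{t\Delta}f\|_p\frac{dt}t,
\]
and the first inequality follows from Lemma \ref{lem:young}. For the second one, take $A=\delta_{g_1}\cdots\delta_{g_a}$ and use Lemma \ref{lem:repr} with $j=l$ and $k=1$. We obtain the same estimate with $X$, $f$, $\alpha$ replaced by $I$, $Yf$, $\beta$.
\end{proof}

\subsection{The Poisson semigroup}

\begin{proposition}\label{prop:poisson}
If $f\in\cL$ and $k>\alpha/2$, then $P^{2k}_\alpha(f)\approx H^k_\alpha(f)$.
\end{proposition}

\begin{proof}
Since $Q_y^{(2k)}=(-\Delta)^kQ_y$, we have
\[
y^{2k-\alpha}\|Q_y^{(2k)}f\|_p\le\int_0^\infty\Big(\frac y{\sqrt t}\Big)^{2k-\alpha}\psi\Big(\frac y{\sqrt t}\Big)\,t^{k-\alpha/2}\|\Delta^ke^{t\Delta}f\|_p\frac{dt}t .
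\]
So $P^{2k}_\alpha(f)\le CH^k_\alpha(f)$ by Lemma \ref{lem:young}.

Conversely, fix $t$ and $x$, and let $\varphi(y)=Q_{2y}\Delta^ke^{t\Delta}f(x)=(-1)^kQ_{2y}^{(2k)}e^{t\Delta}f(x)$. Lemma \ref{lem:poisson}(i), applied to $e^{t\Delta}f\in\cL$, allows us to use \eqref{eq:taylor} with $2k$ derivatives. We get
\[
\|\Delta^ke^{t\Delta}f\|_p\le C\int_0^\infty\|\Delta^ke^{t\Delta}Q_y\|\;y^{2k}\|Q_y^{(2k)}f\|_p\frac{dy}y .
\]
By Lemma \ref{lem:kernel} and \eqref{eq:Q}, $\|\Delta^ke^{t\Delta}Q_y\|\le C\min\{t^{-k},y^{-2k}\}$. Hence
\[
t^{k-\alpha/2}\|\Delta^ke^{t\Delta}f\|_p\le C\int_0^\infty\min\Big\{\Big(\frac y{\sqrt t}\Big)^\alpha,\Big(\frac{\sqrt t}y\Big)^{2k-\alpha}\Big\}\,y^{2k-\alpha}\|Q_y^{(2k)}f\|_p\frac{dy}y,
\]
and we apply Lemma \ref{lem:young} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in\cG_m$. Propositions \ref{prop:diff-heat} and \ref{prop:heat-diff} give $\cN_\alpha(f)\approx H^k_\alpha(f)$. Together with \eqref{eq:lift}, they also give
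\[
[f]_\alpha\le C\cN_\alpha(f)\le C\max_{Y\in\cD^l}H^1_\beta(Yf)\le C\max_{Y\in\cD^l}[Yf]_\beta=C[f]_\alpha .
\]
This proves the equivalence in (A). The equality of the spaces follows, because $C^{\alpha,p,q}(G)\subset\cG_m$ by Lemma \ref{lem:size}. Since $\cL\subset\cG_1\subset\cG_m$, part (B) follows from (A), Proposition \ref{prop:poisson} and Lemma \ref{lem:poisson}(ii).
\end{proof}

\begin{remark}\label{rem:Z}
Let $G=\ZZ$ and $S=\{\pm1\}$. The heat spaces and the Zygmund classes of \cite{ADM} consist of those functions in our spaces that satisfy \eqref{eq:size}. For $\alpha\notin\NN$ this condition is automatic, by Lemma \ref{lem:size}. It is also automatic for $f\in\cL\cap Z^{\alpha,p,q}(\ZZ)$. This is clear if $\alpha\ge2$. If $\alpha=1$, averaging the second differences at $x$ gives $|f(x)|\le2M_f(2|x|)+\Omega_2(f,|x|)$. Here $M_f(2|x|)/|x|$ is bounded and $\mu$-summable, and $\cN_1(f)<\infty$ controls the last term. Thus Theorem \ref{thm:main} implies all the parts of \cite[Theorem 1.1]{ADM}.

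The function $f(x)=x^m$ satisfies $M_f(r)=O(r^m)$ and $H^k_\alpha(f)=0$ for $2k>m$, while $[f]_\alpha=\infty$. So $o(r^m)$ cannot be replaced by $O(r^m)$ in Theorem \ref{thm:main}(A).
\end{remark}

\section{Characterization of finite-by-nilpotent groups}\label{sec:converse}

\subsection{Groups of polynomial growth}

The function in Theorem \ref{thm:threshold} is a homomorphism of a finite index subgroup plus a periodic corrector. This is a standard way to construct harmonic functions; see \cite{Ale,MPTY}.

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
Let $\Gamma$ be a torsion-free nilpotent normal subgroup of finite index $d$. We claim that some homomorphism $\chi:\Gamma\to\RR$ is not invariant under conjugation by $G$. Suppose otherwise, and use the notation of (F3). Each linear form on $\fn/\fn_2$, composed with $\log$, is a homomorphism of $\Gamma$. So $G$ acts trivially on $\fn/\fn_2$, and hence on every $\fn_i/\fn_{i+1}$. The groups $\Gamma_i=\Gamma\cap\exp\fn_i$ then satisfy $[G,\Gamma_i]\subset\Gamma_{i+1}$. Thus the $b$-th term of the upper central series of $G$ contains $\Gamma$, and has finite index. By Baer's theorem \cite[14.5.1]{Rob}, this implies that the $(b+1)$-th term of the lower central series of $G$ is finite. Then $G$ is finite-by-nilpotent, a contradiction.

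By choosing coset representatives, we find $u_0$ with $u_0(ax)=\chi(a)+u_0(x)$ for $a\in\Gamma$ and $x\in G$. Each $\delta_gu_0$ is \emph{periodic}, that is, a function on the finite group $G/\Gamma$. So $\Delta u_0=-\frac12\sum_s\delta_{s^{-1}}(\delta_su_0)$ has sum zero on $G/\Gamma$. On this group $\Delta$ is symmetric and annihilates only the constants, so $\Delta u_0=\Delta v$ for some periodic $v$, which we normalize by $v(e)=u_0(e)$. The function $u=u_0-v$ satisfies
\[
\Delta u=0,\qquad u(e)=0,\qquad u(ax)=\chi(a)+u(x).
\]
Its differences $\delta_su$ are bounded, so $|u(x)|\le C|x|$. Hence $u\in\cG_2$ and $H^k_{\alpha,p,q}(u)=0$.

Suppose that $\delta_{g^{-1}}\delta_gu=0$ for all $g$. Then $u(g^d)=d\,u(g)$ for all $g$. For $a\in\Gamma$ we have $(ag)^d=a\,(gag^{-1})\cdots(g^{d-1}ag^{1-d})\,g^d$. Evaluating $u$ at this element gives
\[
d\,\chi(a)=\sum_{i=0}^{d-1}\chi(g^iag^{-i}).
\]
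Since $g^d\in\Gamma$, the sum does not change when $a$ is replaced by $gag^{-1}$. This contradicts the choice of $\chi$. So $\delta_{g^{-1}}\delta_gu\ne0$ for some $g$, and $[u]_{1,p,q}>0$.

By Lemma \ref{lem:moduli}(i), some $\delta_su$ is then nonconstant. If $v$ is any nonconstant periodic function, some $\delta_sv$ is nonzero and has sum zero on $G/\Gamma$, so it is nonconstant too. Moreover $\delta_{s^{-1}}\delta_sv\ne0$, because $\langle\delta_{s^{-1}}\delta_sv,v\rangle=\|\delta_sv\|^2$ in $\ell^2(G/\Gamma)$. By induction, for each $l\ge1$ there are $X\in\cD^l$ and $s\in S$ such that $\delta_sXu$ and $\delta_{s^{-1}}\delta_sXu$ are nonzero. Therefore $[u]_{\alpha,p,q}>0$ for $\alpha>1$. Finally, a nonzero periodic function does not belong to $\ell^p(G)$ when $p<\infty$.
\end{proof}

\subsection{General case}

From now on $G$ is arbitrary. In the rest of this section $p=q=\infty$, and we omit these indices. For $T>0$ and $j\in\NN_0$, let
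\[
J_T=(I-T\Delta)^{-1}=\frac1T\int_0^\infty e^{-t/T}e^{t\Delta}dt,\qquad U_j=J_{4^j}J_{4^{j-1}}\cdots J_1 .
\]
These operators are contractions of $c_0(G)$. Since $\Delta J_T=(J_T-I)/T$ and $\Delta$ is bounded,
\begin{equation}\label{eq:DU}
\|\Delta^kU_j\|\le C_k4^{-jk}.
\end{equation}
The kernel $\kappa_j$ of $U_j$ is a symmetric probability density with finite first moment, and $\kappa_j=U_j\one_e$. With $\kappa_{-1}=\one_e$ we have $(I-4^j\Delta)\kappa_j=\kappa_{j-1}\ge0$, whence
\begin{equation}\label{eq:harnack}
\kappa_j(xs)\le(|S|+1)\kappa_j(x),\qquad x\in G,\ s\in S .
\end{equation}
The entropy and the Fisher information of a positive probability density $v$ are
\[
\cE(v)=-\sum_xv(x)\log v(x),\qquad
\cI(v)=\frac12\sum_{x\in G}\sum_{s\in S}\big(v(x)-v(xs)\big)\log\frac{v(x)}{v(xs)} .
\]
By \eqref{eq:harnack}, $\kappa_j>0$ and $-\log\kappa_j(x)\le C_j(1+|x|)$. So $\cE(\kappa_j)<\infty$.

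\begin{lemma}\label{lem:entropy}
For every $j\in\NN_0$, $\cE(\kappa_{j+1})\le\cE(\kappa_j)+4^{j+1}\cI(\kappa_j)+5$.
\end{lemma}

\begin{proof}
Let $T=4^j$ and $v_t=e^{t\Delta}\kappa_j$. Then $v_t=U_jh_t=\sum_zh_t(z)\kappa_j(z^{-1}\cdot)$ is an average of left translates of $\kappa_j$. The functional $\cI$ is convex and invariant under left translations, so $\cI(v_t)\le\cI(\kappa_j)$. Also, $v_t$ satisfies \eqref{eq:harnack}, so $|\partial_tv_t|=|\Delta v_t|\le Cv_t$ and $e^{-Ct}\kappa_j\le v_t\le e^{Ct}\kappa_j$. We may therefore differentiate the series $\cE(v_t)$ term by term and rearrange it. We get $\frac d{dt}\cE(v_t)=-\sum_x\Delta v_t(x)\log v_t(x)=\cI(v_t)$, and thus
\[
\cE(v_t)\le\cE(\kappa_j)+t\,\cI(\kappa_j).
\]

The function $e^{-t/T}v_t=T^{-1}\int_t^\infty e^{-t'/T}e^{t'\Delta}\kappa_{j-1}\,dt'$ is nonincreasing in $t$. Hence, for each $t>0$,
\[
\kappa_{j+1}=\frac1{4T}\int_0^\infty e^{-t'/4T}v_{t'}\,dt'\ge\frac1{4T}\int_0^te^{-t'/T}v_{t'}\,dt'\ge\frac t{4T}\,e^{-t/T}v_t .
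\]
It follows that
\begin{align*}
\cE(\kappa_{j+1})&=\frac1{4T}\int_0^\infty e^{-t/4T}\sum_xv_t(x)\log\frac1{\kappa_{j+1}(x)}\,dt\\
&\le\frac1{4T}\int_0^\infty e^{-t/4T}\Big(\cE(\kappa_j)+t\,\cI(\kappa_j)+\frac tT+\log\frac{4T}t\Big)dt .
\end{align*}
This gives the result, since $\int_0^\infty e^{-t}\log(1/t)\,dt<1$.
\end{proof}

The next lemma is a discrete form of an idea of Glaeser \cite{Gla} and of Lions and Villani \cite{LV}: the second derivatives of a nonnegative function control the gradient of its square root.

\begin{lemma}\label{lem:fisher}
Let $L=2^j$, $\theta>0$ and $K\ge1$. Suppose that, for all $s\in S$ and $g\in G$,
\begin{equation}\label{eq:smooth}
\|\delta_s^2\kappa_j\|_1\le KL^{-2},\qquad \|\delta_g\delta_s^2\kappa_j\|_1\le K|g|^\theta L^{-2-\theta}.
\end{equation}
Then $\cI(\kappa_j)\le CKL^{-2}$, where $C$ depends only on $|S|$ and $\theta$.
\end{lemma}

\begin{proof}
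Write $\kappa=\kappa_j$ and fix $s\in S$. Let
\[
E_i=2^{-i}\sum_{0\le n<2^i}\tau_{s^n},\qquad \Phi=\max_{0\le i\le j}E_i|\delta_s^2\kappa| .
\]
Since $E_{i+1}-E_i=\frac12E_i\delta_{s^{2^i}}$, we have
\[
\|\Phi\|_1\le\|\delta_s^2\kappa\|_1+\sum_{i<j}\|\delta_{s^{2^i}}\delta_s^2\kappa\|_1\le CKL^{-2}.
\]
Let $x$ be such that $d=\kappa(x)-\kappa(xs)>0$, and put $W=\Phi(x)+L^{-2}\kappa(x)$. For every integer $1\le n\le L$,
\[
0\le\kappa(xs^n)=\kappa(x)-nd+\sum_{i=0}^{n-2}(n-1-i)\,\delta_s^2\kappa(xs^i)\le\kappa(x)-nd+2n^2W .
\]
If $W<\kappa(x)$, take $n=\lceil\sqrt{\kappa(x)/W}\,\rceil$. Then $n\le L$ and $n\le2\sqrt{\kappa(x)/W}$, so $d\le5\sqrt{\kappa(x)W}$. If $W\ge\kappa(x)$, the same bound follows from $d\le\kappa(x)$. By \eqref{eq:harnack},
\[
d\,\log\frac{\kappa(x)}{\kappa(xs)}\le\frac{d^2}{\kappa(xs)}\le25(|S|+1)\big(\Phi(x)+L^{-2}\kappa(x)\big).
\]
The sum of the left-hand side over all the pairs $(x,s)$ with $d>0$ is $\cI(\kappa)$.
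\end{proof}

Slow growth of entropy is known to imply polynomial volume growth; see \cite{Bla} for a recent quantitative result on convolution powers. The short argument that we need for the kernels $\kappa_j$ is included in the next proof.

\begin{proposition}\label{prop:rigid}
Suppose that, for some non-integer $\alpha>2$,
\begin{equation}\label{eq:R}
[U_jf]_\alpha\le C2^{-j\alpha}\|f\|_\infty,\qquad j\in\NN_0,\ f\in c_0(G).
\end{equation}
Then $G$ is finite-by-nilpotent.
\end{proposition}

\begin{proof}
Let $L=2^j$ and $m=l+1\ge3$. The hypothesis says that $\|\delta_gXU_j\|\le C|g|^\beta L^{-\alpha}$ for $X\in\cD^l$. Lemma \ref{lem:moduli}(i) gives $\Omega_m(U_j,r)\le C(r/L)^\alpha$. Since $\Omega_n(U_j,L)\le2^n$, Lemma \ref{lem:moduli}(ii) yields
\begin{equation}\label{eq:XU}
\|XU_j\|\le CL^{-\min\{n,\alpha\}},\qquad X\in\cD^n,\ 1\le n\le m .
\end{equation}
Thus \eqref{eq:smooth} holds with $\theta=\min\{\alpha-2,1\}$ and $K$ independent of $j$. Its second inequality is the hypothesis if $\alpha<3$, and follows from \eqref{eq:XU} and \eqref{eq:alg} if $\alpha>3$. By Lemmata \ref{lem:fisher} and \ref{lem:entropy}, $\cE(\kappa_j)\le C(j+1)$. So there is $a\in\NN$ such that
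\[
1\ge\|\kappa_j\|_2\ge\max\kappa_j\ge e^{-\cE(\kappa_j)}\ge2^{-aj},\qquad j\ge1 .
\]

Given $n\ge a$, we can therefore find $j\in[n,2n)$ with $\|\kappa_j\|_2\le4^a\|\kappa_{j+1}\|_2$. For $v=\kappa_{j+1}$,
\[
\frac12\sum_{s\in S}\|\delta_sv\|_2^2=\langle-\Delta v,v\rangle=4^{-j-1}\langle\kappa_j-v,v\rangle\le4^{a-n-1}\|v\|_2^2 .
\]
If $|g|\le2^{n-a}$, then $\|\delta_gv\|_2\le\|v\|_2$ by \eqref{eq:alg}, that is, $\langle\tau_gv,v\rangle\ge\frac12\|v\|_2^2$. Since $\sum_{g\in G}\langle\tau_gv,v\rangle=1$, we conclude that
\[
V(2^{n-a})\le2\|v\|_2^{-2}\le2^{4an+1}.
\]
Hence $G$ has polynomial growth.

Suppose that $G$ is not finite-by-nilpotent, and let $u$ be given by Theorem \ref{thm:threshold}. The operator $U_j$ is the average of $e^{t\Delta}$ with respect to a probability measure with mean $1+4+\dots+4^j$. By Lemma \ref{lem:kernel}, $\|e^{t\Delta}\|_{2,1}\le C(1+t)$. So $\|U_j\|_{2,1}\le C4^j$ and $U_ju=u$. For $X\in\cD^m$, the Cauchy--Schwarz inequality and \eqref{eq:XU} give
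\[
|Xu(x)|=|XU_ju(x)|\le C_x\|XU_j\|_{1,1}\le C_x\|XU_j\|^{1/2}\|XU_j\|_{2,1}^{1/2}\le C_x2^{j(1-\alpha/2)} .
\]
Letting $j\to\infty$, we get $Xu=0$ for all $X\in\cD^m$. Then $[u]_\alpha=0$ by \eqref{eq:alg}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Theorem \ref{thm:main}, (a) implies (b) and (c). It also implies (d), because $H^2_{2+\theta}(f)=H^1_\theta(\Delta f)$. By Proposition \ref{prop:rigid}, it remains to deduce \eqref{eq:R} from each of (b), (c) and (d).

We shall use that, for bounded $F$ and $0<\theta<1<\alpha$ with $\alpha\notin\NN$,
\begin{equation}\label{eq:interp}
[F]_\theta\le C\|F\|_\infty^{1-\theta/\alpha}[F]_\alpha^{\theta/\alpha}.
\end{equation}
Indeed, $\Omega_{l+1}(F,r)\le Cr^\alpha[F]_\alpha$ by Lemma \ref{lem:moduli}(i). Hence, for all $L>0$ and $r\ge1$,
\[
\Omega_1(F,r)\le C(\|F\|_\infty+L^\alpha[F]_\alpha)(r/L)^\theta .
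\]
This follows from Lemma \ref{lem:moduli}(ii) if $r\le L$, and is trivial if $r>L$. Optimizing in $L$ gives \eqref{eq:interp}.

Below, $f\in c_0(G)$, $\|f\|_\infty\le1$ and $F_j=U_jf$.

\emph{Assume} (c). Fix $k$ with $2k>\alpha$. By Lemma \ref{lem:poisson}(ii), \eqref{eq:Q} and \eqref{eq:DU},
\[
[F_j]_\alpha\le CP^{2k}_\alpha(F_j)\le C\sup_{y>0}y^{2k-\alpha}\min\{y^{-2k},4^{-jk}\}=C2^{-j\alpha}.
\]

\emph{Assume} (d). Let $\alpha=2+\theta$ and $b_j=2^{j\alpha}[F_j]_\alpha$. These numbers are finite, and $b_0\le C$. For $j\ge1$ we have $\Delta F_j=4^{-j}(F_j-F_{j-1})$. So (d) and \eqref{eq:interp} give
\[
b_j\le C2^{j\theta}\big([F_j]_\theta+[F_{j-1}]_\theta\big)\le C\big(b_j^{\theta/\alpha}+b_{j-1}^{\theta/\alpha}\big).
\]
Thus $B=\max_{i\le j}b_i$ satisfies $B\le C+CB^{\theta/\alpha}$, and $B\le C$. This is \eqref{eq:R}.

\emph{Assume} (b). Let $\alpha\in\{1/2,5/2\}$, $m=[\alpha]+1$ and $k=[\alpha/2]+1$. The space $\cG_m$ is complete for the norm $\|F\|_{\cG}=\sup_{r\ge1}r^{-m}M_F(r)$. Since $|F(x)|\le C^{1+|x|}\|F\|_{\cG}$, both $[\cdot]_\alpha$ and $H^k_\alpha$ are suprema of absolute values of continuous linear functionals on $\cG_m$. The common space in (b) is therefore complete for each of the norms $\|\cdot\|_{\cG}+[\cdot]_\alpha$ and $\|\cdot\|_{\cG}+H^k_\alpha$. By the closed graph theorem, they are equivalent. This space contains $c_0(G)$, and both seminorms are invariant under left translations. If $F\in c_0(G)$, then $\|F(z\,\cdot)\|_{\cG}\to0$ as $|z|\to\infty$. Hence
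\begin{equation}\label{eq:two}
[F]_{1/2}\approx H^1_{1/2}(F),\qquad [F]_{5/2}\approx H^2_{5/2}(F),\qquad F\in c_0(G).
\end{equation}

Next we show that $a(t)=t\|\Delta e^{t\Delta}\|$ is bounded. The first equivalence gives $a(t)\le Ct^{1/4}$, so $K_\varepsilon=\sup_{t>0}(1+\varepsilon t)^{-1/4}a(t)$ is finite for each $\varepsilon>0$. For $F=e^{T\Delta}f$,
\[
H^2_{5/2}(F)\le\sup_{t\ge T}t^{3/4}\|\Delta e^{t\Delta/2}\|^2\le4K_\varepsilon^2\,T^{-5/4}(1+\varepsilon T)^{1/2}.
\]
By \eqref{eq:two} and \eqref{eq:interp},
\[
T^{3/4}\|\Delta e^{2T\Delta}f\|_\infty\le H^1_{1/2}(F)\le C[F]_{5/2}^{1/5}\le CK_\varepsilon^{2/5}\,T^{-1/4}(1+\varepsilon T)^{1/10}.
\]
Taking the supremum over $f$ and $T$, we get $K_\varepsilon\le CK_\varepsilon^{2/5}$ with $C$ independent of $\varepsilon$. So $a$ is bounded. Finally, \eqref{eq:two} and \eqref{eq:DU} give
\[
[F_j]_{5/2}\le C\sup_{t>0}t^{3/4}\min\{t^{-2},4^{-2j}\}=C2^{-5j/2},
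\]
which is \eqref{eq:R} with $\alpha=5/2$.
\end{proof}

\section{Applications}\label{sec:app}

For $0<\sigma<1$, the operator
\[
(-\Delta)^\sigma=\frac1{\Gamma(-\sigma)}\int_0^\infty(e^{t\Delta}-I)\frac{dt}{t^{1+\sigma}}
\]
has a summable kernel, so it acts on bounded functions. Once Theorem \ref{thm:main} is available, its regularity follows from the method used in \cite[Section 4]{ADM} for $\ZZ$. That paper also treats unbounded functions, which we do not consider here.

\begin{proof}[Proof of Theorem \ref{thm:frac}]
Fix an integer $k>\alpha/2+\sigma$, and omit $p$ and $q$. If $\sigma=1$, then $H^k_\alpha(\Delta f)=H^{k+1}_{\alpha+2}(f)$, and Theorem \ref{thm:main} applies. If $\sigma<1$, the spectral theorem gives
\begin{align*}
\Delta^ke^{t\Delta}(-\Delta)^\sigma&=-\frac1{\Gamma(1-\sigma)}\int_t^\infty(v-t)^{-\sigma}\Delta^{k+1}e^{v\Delta}\,dv,\\
\Delta^ke^{t\Delta}&=\frac1{\Gamma(\sigma)}\int_t^\infty(v-t)^{\sigma-1}\Delta^ke^{v\Delta}(-\Delta)^\sigma\,dv .
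\end{align*}
By Lemma \ref{lem:kernel}, both integrals converge in the norm $\|\cdot\|$, so the identities can be applied to $f$. We take $\ell^p$ norms and use Lemma \ref{lem:young} with the kernels
\[
r^{k-\alpha/2}(1-r)^{-\sigma}\one_{(0,1)}(r)\qquad\text{and}\qquad r^{k-\alpha/2-\sigma}(1-r)^{\sigma-1}\one_{(0,1)}(r),
\]
respectively. The result is
\[
c\,H^k_{\alpha+2\sigma}(f)\le H^k_\alpha\big((-\Delta)^\sigma f\big)\le C\,H^{k+1}_{\alpha+2\sigma}(f),
\]
and Theorem \ref{thm:main}(A) completes the proof.
\end{proof}

\section{Appendix}\label{sec:appendix}

The first lemma is Young's inequality on the multiplicative group $(0,\infty)$. It contains the classical inequalities of Hardy. We also use it after the substitution $t=\rho^2$ in either variable.

\begin{lemma}\label{lem:young}
If $K,\Phi\ge0$ are measurable and $1\le q\le\infty$, then the function $r\mapsto\int_0^\infty K(r/\rho)\Phi(\rho)\,d\rho/\rho$ has $L^q_*$ norm at most $\|K\|_{L^1_*}\|\Phi\|_{L^q_*}$.
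\end{lemma}

The second lemma compares sums over $G$ with integrals over the scales.

\begin{lemma}\label{lem:hardy}
Let $V(r)\approx r^D$, $a>0$, $N>D+a$ and $1\le q\le\infty$.
\begin{enumerate}[(i)]
\item For $\zeta:G\setminus\{e\}\to[0,\infty]$, let $W(R)=R^{-D-a}\sum_{z\ne e}(1+|z|/R)^{-N}\zeta(z)$. Then
\[
\sup_{R\ge1}W(R)+\|W\one_{[1,\infty)}\|_{L^q_*}\le C\big\|\,|\cdot|^{-a}\zeta\big\|_{q,\mu}.
\]
\item If $\omega:[1,\infty)\to[0,\infty]$ is nondecreasing, then
\[
\big\|\,|\cdot|^{-a}\omega(|\cdot|)\big\|_{q,\mu}\le C\big\|r^{-a}\omega(r)\one_{[1,\infty)}(r)\big\|_{L^q_*}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $K(v)=v^{D+a}(1+v)^{-N}$. Then $W(R)\le C\sum_{z\ne e}K(|z|/R)\,|z|^{-a}\zeta(z)\mu(z)$. By \eqref{eq:sum}, $\sum_{z\ne e}K(|z|/R)\mu(z)\le C$ for $R\ge1$, which settles the case $q=\infty$. If $q<\infty$, H\"older's inequality gives
\[
W(R)^q\le C\sum_{z\ne e}K(|z|/R)\big(|z|^{-a}\zeta(z)\big)^q\mu(z).
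\]
Both estimates follow, because $K$ is bounded and belongs to $L^1_*$.

(ii) The annulus $\{2^j\le|z|<2^{j+1}\}$ has $\mu$-measure at most $V(2^{j+1})/V(2^j)\le C$. On it, $|z|^{-a}\omega(|z|)\le4^ar^{-a}\omega(r)$ for every $r\in[2^{j+1},2^{j+2}]$. It remains to sum over $j\ge0$, or to take the supremum if $q=\infty$.
\end{proof}

\end{document}
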